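\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[authoryear]{natbib}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}
\title{Exact Inference from Approximate Equilibrium Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamic equilibrium models are estimated from approximate solutions, and existing theory recovers exact likelihood inference only when the approximation error vanishes with the sample size. This paper shows that an error of fixed size can be removed completely. Consider a smooth rational expectations model in $d$ variables with a bounded, locally determinate equilibrium. From any approximate solution whose error is below a threshold independent of $d$, the paper constructs a bounded, exactly unbiased simulator of the equilibrium with expected running time polynomial in $d$. No contraction, concavity or monotonicity is assumed. The steady state is a sufficient input if the equilibrium stays determinate while the shocks are scaled up to their actual size. Randomization therefore breaks the curse of dimensionality for these models, at the optimal Monte Carlo rate. With latent states and Gaussian measurement error, the construction gives exact draws of the data and a positive unbiased estimator of the exact likelihood, and hence access to the exact posterior.
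\end{abstract}
\maketitle

\section{Introduction}
A nonlinear equilibrium model is seldom estimated as it was written down. Its solution is replaced by a log-linear or other numerical approximation, and inference uses the likelihood of the substitute. The difference can matter. \citet{PSW} find large errors in log-linearized models of long-run risk, and \citet{FRS} show that errors in the policy function accumulate in the likelihood.

\citet{T} proposes to keep the cheap approximation and tilt its density until it satisfies the exact equilibrium conditions. This reduces the bias but does not remove it. Under a fixed error the estimator converges to a pseudo-true value, and the Cram\'er--Rao bound is obtained when the $\chi^2$ distance to the exact model vanishes faster than $1/N$. \citet{AGH} need a similar rate for approximate likelihoods. Yet a log-linear solution does not improve as data arrive, and the cost of refining a grid is exponential in the number of states. The question is whether an approximation of \emph{fixed} quality, combined with the exact equilibrium conditions, can deliver exact inference at a tractable cost.

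This paper shows that it can for smooth, locally determinate models. Let $y^\star(v)\in\R^d$ be the equilibrium after a history of shocks $v$. Let $\Lambda$ bound the equilibrium, the derivatives of the equilibrium conditions and the inverse of their linearization. Suppose an approximate solution can be evaluated at cost $c$ and has error at most $\delta$. Theorem \ref{thm:main} constructs a random vector $Y(v)$ with
\begin{equation}\label{eq:preview}
\E Y(v)=y^\star(v),\qquad |Y(v)|\le\Lambda+1,\qquad \E[\text{cost of }Y(v)]\le Cd^{C}c,
\end{equation}
where $\delta>0$ and $C$ depend on $\Lambda$ only. Theorem \ref{thm:path} dispenses with the accuracy requirement when the economy is connected to a solvable one by a path of determinate economies. Theorem \ref{thm:lik} turns \eqref{eq:preview} into exact simulation of the observables and a positive unbiased estimator of their likelihood. The expected running time is random and finite, and no tolerance, grid, truncation horizon or burn-in leaves a trace in the answer.

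The result also bears on the complexity of dynamic models. General dynamic programs are subject to a curse of dimensionality \citep{CT}. \citet{Rust} breaks it by randomization for a class of discrete choice problems, but \citet{Bray} shows that almost all state variables in that class must be nearly memoryless. The class treated here has continuous choices and may have $d$ persistent endogenous states. It includes distorted economies whose equilibria solve no optimization problem. To my knowledge, no earlier algorithm for this class has a cost provably polynomial in $d$ and the inverse accuracy, and none gives an unbiased likelihood.

The results have limits. The equilibrium conditions must be smooth, which excludes occasionally binding constraints, and the equilibrium must be bounded, which excludes untruncated Gaussian autoregressions. The constants grow very fast with $\Lambda$, so the theorems establish tractability and do not provide a tuned numerical method. They concern solution error, and leave the usual difficulties of particle filters and posterior simulation in place.

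Section 2 describes the method, and Section 3 gives the assumptions. Sections 4 and 5 state the results on simulation and on inference. Section 6 applies them to long-run risk, and Section 7 concludes. All proofs are in Appendix A.

Throughout, $|\cdot|$ is the maximum norm of a vector and the induced norm of a matrix or multilinear map, and $|\cdot|_2$ is the Euclidean norm. The letter $C$ denotes constants that depend only on $\Lambda$, and $\poly(a,b,\dots)$ denotes a bound $C(ab\cdots)^C$ for arguments that are at least one.

\section{Correcting the Approximate Model}
The equilibrium conditions are the conditional moment restrictions
\begin{equation}\label{eq:model}
\E_t\,m(y_{t-1},y_t,y_{t+1},\eps_t,\eps_{t+1})=0,\qquad y_t\in\R^d,\quad m\in\R^d,
\end{equation}
with independent, identically distributed shocks $\eps_t$. Exogenous processes are components of $y_t$. Write $\M(y)$ for the left side, so that $\M(y)$ is the Euler error of a candidate solution $y$. If $G$ is close to the inverse of the linearization of $\M$, the iteration $y_{k+1}=y_k-G\M(y_k)$ converges geometrically, and
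\begin{equation}\label{eq:series}
y^\star=y_0+\sum_{k\ge0}D_k,\qquad D_k=y_{k+1}-y_k .
\end{equation}
One would like to draw a single random term of this series. There are two obstacles. Determinacy says that an inverse exists, but not how to compute it on an infinite tree of histories. Moreover, $D_k$ is a nonlinear function of all earlier terms, each known only through simulation, so its cost could grow faster than its size falls.

\subsection{Relation to other methods}
\citet{KS} lower the order of the approximation bias, and \citet{Deaner} obtains set inference that allows for it. Neither removes it. Sparse sampling \citep{KMN} has a cost independent of the number of states but not polynomial in the inverse accuracy. Polynomial bounds hold for entropy-regularized \citep{Grill} and finite-action \citep{Beck} Bellman equations, and \citet{Bel} gives sharp exponents for a nonsmooth Bellman equation. \citet{SW} and \citet{SHK} reach the Monte Carlo rate for a fixed number of nested expectations, and \citet{ZJ} treat convex multistage programs. These methods rely on a Bellman contraction, a convex objective or a fixed number of stages. System \eqref{eq:model} has none of these, and information in it travels both forward and backward in time.

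Several ingredients are borrowed. Determinacy in the space of bounded processes, and existence by the implicit function theorem, follow \citet{Woodford} and \citet{JJ}. That a bounded inverse forces exponential decay is a classical principle \citep{Coppel}. Random selection from a series is due to \citet{McLeish} and \citet{RG}, and \citet{BGP} apply it to functions of a mean. Bounded unbiased estimation of such functions is the Bernoulli factory problem \citep{NP,KKLS}. Lemma \ref{lem:factory} is a multivariate version with polynomial cost, and Lemma \ref{lem:linear} uses the logistic factory of \citet{Huber}. Poisson rejection comes from \citet{BPRF} and random-weight filtering from \citet{FPR}.

\subsection{Computational details}
The algorithm has three parts.
\begin{enumerate}
\item It learns the saddle-path structure of the linearized model by solving a convex program on a sampled tree of fixed depth. This gives $G$.
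\item It takes $O(\log\log d)$ simulated Newton steps. These give a starting point $y_0$ whose error is an inverse power of $d$.
\item It draws one term of \eqref{eq:series}. An estimate of $D_k$ calls the estimate of $D_{k-1}$ at most once, at a history chosen by importance sampling. Its other calls to earlier terms are rare. As a result, its bound falls like $2^{-k}$ while its cost grows only linearly in $k$.
\end{enumerate}

\section{Setup and Assumptions}
A \emph{history} $v$ consists of a date $t\in\mathbb Z$ and a sequence $(\eps_t,\eps_{t-1},\dots)$. Its predecessor is $v^-$, and $v\eps$ is its extension by one shock. Inside an expectation, $\eps$ is a fresh shock. A \emph{field} is a bounded measurable vector or matrix function of the history, with norm $\|a\|=\sup_v|a(v)|$. For $z\in\R^{3d}$, let $m(z,w)$ be the function in \eqref{eq:model} evaluated at the last two shocks of the history $w$. Put
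\[
[y](w)=\big(y(w^{--}),y(w^-),y(w)\big),\qquad \M(y)(v)=\E\,m\big([y](v\eps),v\eps\big).
\]
An equilibrium is a field $y$ with $\M(y)=0$. For a field $J=(J_-,J_0,J_+)$ of $d\times3d$ matrices, define
\[
(L_J\Delta)(v)=\E\big[J(v\eps)\,[\Delta](v\eps)\big].
\]
The linearization at $y$ is $L_J$ with $J(w)=Dm([y](w),w)$, where $D$ differentiates in $z$.

\begin{Definition}[Determinacy]
$L_J$ is $\Lambda$-determinate if the following holds for every date $t$ and every field $r$. Exactly one field $\Delta$ that vanishes before $t$ satisfies $L_J\Delta=r$ at all dates from $t$ on, and $\|\Delta\|\le\Lambda\|r\|$.
\end{Definition}

Algorithms work with real numbers. One unit of cost is charged for an arithmetic operation, comparison or elementary function, for a uniform, Gaussian or shock draw, for a step along a history, and for an entry of $m$ or of its first three derivatives. They know $d$ and $\Lambda$.

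\begin{Definition}[Sampler]
A $(b,c)$-sampler for a field $a$ is a randomized algorithm that, at every history $v$, has expected cost at most $c$ and returns an output with mean $a(v)$ and norm at most $b$ almost surely.
\end{Definition}

\subsection*{ASSUMPTIONS I}
For some $\Lambda\ge2$:
\begin{enumerate}[label=\roman*.]
\item (\textbf{SM}) $m$ is measurable and four times continuously differentiable in $z$, with $|m(0,w)|\le\Lambda$ and $|D^jm(z,w)|\le\Lambda$ for $1\le j\le4$.
\item (\textbf{BD}) $y^\star$ is an equilibrium with $\|y^\star\|\le\Lambda$.
\item (\textbf{DET}) The linearization $L=L_{J^\star}$ at $y^\star$ is $\Lambda$-determinate.
\end{enumerate}

\subsection*{ASSUMPTION II}
(\textbf{AP}) An approximate solution $\hat y$ has a $(2\Lambda,c)$-sampler, $c\ge1$, and $\|\hat y-y^\star\|\le\delta$.

A deterministic approximate solution is a sampler with no variance. It is enough for \textbf{SM} to hold on the box $|z|\le\Lambda+1$. One then composes $m$ with a smooth coordinatewise truncation, which changes $\Lambda$ by an absolute factor. Because the norm is the maximum norm, $\Lambda$ does not grow with $d$ when each equation involves a bounded number of variables and weighted averages. Every variable may fluctuate at order one.

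\textbf{DET} is the usual requirement of a unique bounded solution from given initial conditions. For constant coefficients it follows from the conditions of \citet{BK}. These give a factorization $J_-+J_0x+J_+x^2=H(I-Fx)(xI-P)$ with $P$ and $F$ stable. The determinacy constant is then at most $|H^{-1}|\sum_i|P^i|\sum_i|F^i|$.

\section{Exact Simulation}
\begin{theorem}[Exact simulation from an approximate model]\label{thm:main}
There are $\delta>0$ and $C$, depending only on $\Lambda$, such that under Assumptions I and II the equilibrium $y^\star$ has a $(\Lambda+1,\,Cd^Cc)$-sampler.
\end{theorem}
\begin{proof}See Appendix A.\end{proof}

By Hoeffding's inequality, averaging outputs computes $y^\star(v)$ within $\zeta$, with probability $1-\alpha$, at expected cost
\[
\poly(d)\,c\,\big(1+\zeta^{-2}\log(2/\alpha)\big).
\]
The exponent $2$ cannot be improved. The model $y_t=\E_tg(\eps_{t+1})$ with $|g|\le\delta$ satisfies the assumptions, and integrating bounded functions requires of order $\zeta^{-2}$ evaluations \citep{Novak}.

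\subsection{Checking the assumptions at the approximate solution}
The assumptions refer to the unknown $y^\star$, but they follow from properties of $\hat y$.

\begin{Corollary}[Small Euler errors]\label{cor:euler}
There is $\delta''>0$, depending only on $\Lambda$, with the following property. Suppose that \textbf{SM} holds, that $\hat y$ has a $(\Lambda,c)$-sampler, that the linearization at $\hat y$ is $\Lambda$-determinate, and that $\|\M(\hat y)\|\le\delta''$. Then there is an equilibrium within $C\|\M(\hat y)\|$ of $\hat y$, and it has a $(C,\poly(d)c)$-sampler.
\end{Corollary}
\begin{proof}See Appendix A.\end{proof}

This covers every smooth model that satisfies the Blanchard--Kahn conditions, for shocks below a threshold. For example, take any number of regions, each a copy of a fixed growth or New Keynesian model, coupled weakly through weighted averages. The admissible size of the shocks and of the coupling does not depend on the number of regions.

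\subsection{Large shocks}
The output of Theorem \ref{thm:main} can serve as its input for a nearby economy. This removes the need for an accurate approximation.

\begin{theorem}[Global solution]\label{thm:path}
Let $(m_s,y^\star_s)$, $s\in[0,1]$, satisfy Assumptions I with a common $\Lambda$. Suppose that $s\mapsto y^\star_s$ is continuous and that $|m_s-m_{s'}|\le\Lambda|s-s'|$ for $|z|\le\Lambda$. If $y^\star_0$ has a $(2\Lambda,c)$-sampler, then $y^\star_1$ has a $(\Lambda+1,\poly(d)c)$-sampler.
\end{theorem}
\begin{proof}See Appendix A.\end{proof}

The leading case multiplies the shocks by $s$, so that $y_0^\star$ is the steady state. Perturbation methods expand this branch of equilibria around $s=0$. Theorem \ref{thm:path} simulates it exactly for as long as it remains bounded and determinate, whether or not the expansion converges.

\subsection{The role of the assumptions}
\begin{Proposition}\label{prop:need}
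Neither \textbf{AP} nor \textbf{DET} can be dropped from Theorem \ref{thm:main}. Without either one, even with $d=1$ and $\Lambda$ fixed, no bound on the expected cost suffices to estimate $y^\star(v)$ to a fixed accuracy with probability $2/3$.
\end{Proposition}
\begin{proof}See Appendix A.\end{proof}

\section{Exact Inference}
The shocks and $y^\star$ are now latent. Along the realized histories $v_1,\dots,v_N$, the econometrician observes
\[
X_t=\Gamma y^\star(v_t)+\Sigma^{1/2}\nu_t\in\R^{n_x},
\]
where the $\nu_t$ are independent standard normal vectors, independent of the shocks, and $\Sigma$ is positive definite. Let $p(x)$ be the exact likelihood of $x=(x_1,\dots,x_N)$. Let $\hat p_0$ be its estimate by the bootstrap particle filter with $n$ particles and multinomial resampling, as in \citet{FR}, but run with the \emph{exact} solution. This benchmark is infeasible. Put $b=1+2\Lambda|\Sigma^{-1/2}\Gamma|$ and $u_t=|\Sigma^{-1/2}x_t|_2+b\sqrt{n_x}$.

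\begin{theorem}[Exact data and exact likelihood]\label{thm:lik}
Under the assumptions of Theorem \ref{thm:main} or Theorem \ref{thm:path}:
\begin{enumerate}
\item A draw with exactly the law of $(X_1,\dots,X_N)$ has expected cost $N\poly(d,n_x,b)\,c$.
\item For every $n\ge1$ and $\kappa\in(0,\frac12]$ there is an estimator $\hat p>0$, with expected cost $\kappa^{-1}nN\poly(d,n_x,b)\,c$, such that
\[
\E\hat p=p(x),\qquad \E\hat p^2\le\exp\Big(\kappa\sum_{t=1}^N(n_x+u_t^2)\Big)\,\E\hat p_0^2 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix A.\end{proof}

If $f(x)$ is the likelihood of the approximate model, then $\hat p/f$ is a positive random tilt whose mean is the exact likelihood ratio $p/f$. Taking $\kappa$ of order $1/\sum_t(n_x+u_t^2)$ keeps the second moment within a constant factor of the benchmark. Having no exact solution thus costs only a polynomial factor in time.

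\begin{Corollary}\label{cor:inf}
Let the model depend on a parameter $\vartheta$, and let the assumptions hold at every $\vartheta$ considered. Then for every sample size:
\begin{enumerate}
\item The Metropolis--Hastings chain that uses $\hat p$ in place of the likelihood has an invariant law whose $\vartheta$-marginal is the exact posterior.
\item Any procedure that uses the model only through independent artificial samples has the same distribution as it would with the exact solution. In particular, Monte Carlo tests of $\vartheta$ have their nominal level.
\end{enumerate}
\end{Corollary}
\begin{proof}
For (1), the chain targets the prior times $\hat p$ times the law of the random numbers, and integrating out the latter gives the prior times $p$. This is the pseudo-marginal argument of \citet{AR}. Part (2) follows from Theorem \ref{thm:lik}(1), since under the null hypothesis the observed and artificial samples are exchangeable.
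\end{proof}

Whatever asymptotic efficiency the exact posterior has is therefore retained. No condition links the accuracy of $\hat y$ to $N$.

\section{Application to Long-Run Risk}
Consider the Epstein--Zin economy estimated by \citet{T}, with bounded shocks. Its exogenous variables are log volatility, the persistent component of growth, the preference shock $g_t$ and consumption growth $\Delta c_t$. In this order, each is a stable first-order autoregression driven by a smooth function of the shocks and of earlier variables in the list. Let $\omega_t$ be the log wealth--consumption ratio, and let $\theta=(1-\gamma)/(1-1/\psi)$ be finite and nonzero. With an auxiliary variable $q_t$, the Euler equations for wealth and for the risk-free rate $r^f_t$ are
\begin{align}
\omega_t&=\log(1+\beta e^{q_t}),\label{eq:l1}\\
1&=\E_t\exp\{\theta(\omega_{t+1}-q_t)+(1-\gamma)\Delta c_{t+1}+\theta g_{t+1}\},\label{eq:l2}\\
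1&=\E_t\,\beta\exp\{r^f_t+(\theta-1)(\omega_{t+1}-q_t)-\gamma\Delta c_{t+1}+\theta g_{t+1}\}.\label{eq:l3}
\end{align}

\begin{Proposition}\label{prop:lrr}
At every parameter value at which this system has a bounded solution, Assumptions I and II hold for some finite $\Lambda$ and $c$, with the $\delta$ of Theorem \ref{thm:main}.
\end{Proposition}
\begin{proof}See Appendix A.\end{proof}

No restriction on persistence or risk aversion is needed beyond existence. The likelihood of consumption growth and the risk-free rate, observed with Gaussian error, can thus be estimated with none of the bias of the Campbell--Shiller approximation.

\section{Conclusion}
For smooth and determinate models, the exact equilibrium conditions suffice to remove the whole error of an approximate solution, at an expected cost polynomial in the size of the model. Determinacy, which is usually checked to ensure that a model makes unique predictions, also makes those predictions computable. Extensions to kinks and unbounded equilibria, and a version with practical constants, remain open.

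\begin{thebibliography}{99}\small
\bibitem[Ackerberg et al.(2009)]{AGH} Ackerberg, D., J. Geweke and J. Hahn (2009). Comments on ``Convergence properties of the likelihood of computed dynamic models.'' \emph{Econometrica} 77, 2009--2017.
\bibitem[Andrieu and Roberts(2009)]{AR} Andrieu, C. and G. Roberts (2009). The pseudo-marginal approach for efficient Monte Carlo computations. \emph{Ann. Statist.} 37, 697--725.
\bibitem[Beck et al.(2025)]{Beck} Beck, C., A. Jentzen, K. Kleinberg and T. Kruse (2025). Nonlinear Monte Carlo methods with polynomial runtime for Bellman equations of discrete time high-dimensional stochastic optimal control problems. \emph{Appl. Math. Optim.} 91, 26.
\bibitem[Belomestny(2026)]{Bel} Belomestny, D. (2026). The cost of solving a discounted Bellman equation at one state. arXiv:2612.24076.
\bibitem[Beskos et al.(2006)]{BPRF} Beskos, A., O. Papaspiliopoulos, G. Roberts and P. Fearnhead (2006). Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. \emph{J. R. Stat. Soc. B} 68, 333--382.
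\bibitem[Blanchard and Kahn(1980)]{BK} Blanchard, O. and C. Kahn (1980). The solution of linear difference models under rational expectations. \emph{Econometrica} 48, 1305--1311.
\bibitem[Blanchet et al.(2019)]{BGP} Blanchet, J., P. Glynn and Y. Pei (2019). Unbiased multilevel Monte Carlo. arXiv:1904.09929.
\bibitem[Bray(2022)]{Bray} Bray, R. (2022). A comment on ``Using randomization to break the curse of dimensionality.'' \emph{Econometrica} 90, 1915--1929.
\bibitem[Chow and Tsitsiklis(1989)]{CT} Chow, C.-S. and J. Tsitsiklis (1989). The complexity of dynamic programming. \emph{J. Complexity} 5, 466--488.
\bibitem[Coppel(1978)]{Coppel} Coppel, W. (1978). \emph{Dichotomies in Stability Theory}. Springer.
\bibitem[Deaner(2020)]{Deaner} Deaner, B. (2020). Approximation-robust inference in dynamic discrete choice. arXiv:2010.11482.
\bibitem[Fearnhead et al.(2008)]{FPR} Fearnhead, P., O. Papaspiliopoulos and G. Roberts (2008). Particle filters for partially observed diffusions. \emph{J. R. Stat. Soc. B} 70, 755--777.
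\bibitem[Fern\'andez-Villaverde and Rubio-Ram\'irez(2007)]{FR} Fern\'andez-Villaverde, J. and J. Rubio-Ram\'irez (2007). Estimating macroeconomic models: a likelihood approach. \emph{Rev. Econ. Stud.} 74, 1059--1087.
\bibitem[Fern\'andez-Villaverde et al.(2006)]{FRS} Fern\'andez-Villaverde, J., J. Rubio-Ram\'irez and M. Santos (2006). Convergence properties of the likelihood of computed dynamic models. \emph{Econometrica} 74, 93--119.
\bibitem[Grill et al.(2019)]{Grill} Grill, J.-B., O. Domingues, P. M\'enard, R. Munos and M. Valko (2019). Planning in entropy-regularized Markov decision processes and games. \emph{NeurIPS}.
\bibitem[Huber(2017)]{Huber} Huber, M. (2017). Optimal linear Bernoulli factories for small mean problems. \emph{Methodol. Comput. Appl. Probab.} 19, 631--645.
\bibitem[Jin and Judd(2002)]{JJ} Jin, H. and K. Judd (2002). Perturbation methods for general dynamic stochastic models. Manuscript, Stanford University.
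\bibitem[Kearns et al.(2002)]{KMN} Kearns, M., Y. Mansour and A. Ng (2002). A sparse sampling algorithm for near-optimal planning in large Markov decision processes. \emph{Mach. Learn.} 49, 193--208.
\bibitem[Koskela et al.(2025)]{KKLS} Koskela, J., T. Karvonen, K. {\L}atuszy\'nski and D. Span\`o (2025). A debiased Bernoulli factory and unbiased estimation of a probability. arXiv:2510.01941.
\bibitem[Kristensen and Salani\'e(2017)]{KS} Kristensen, D. and B. Salani\'e (2017). Higher-order properties of approximate estimators. \emph{J. Econometrics} 198, 189--208.
\bibitem[McLeish(2011)]{McLeish} McLeish, D. (2011). A general method for debiasing a Monte Carlo estimator. \emph{Monte Carlo Methods Appl.} 17, 301--315.
\bibitem[Nacu and Peres(2005)]{NP} Nacu, \c S. and Y. Peres (2005). Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15, 93--115.
\bibitem[Novak(1988)]{Novak} Novak, E. (1988). \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}. Springer.
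\bibitem[Pohl et al.(2018)]{PSW} Pohl, W., K. Schmedders and O. Wilms (2018). Higher order effects in asset pricing models with long-run risks. \emph{J. Finance} 73, 1061--1111.
\bibitem[Rhee and Glynn(2015)]{RG} Rhee, C.-H. and P. Glynn (2015). Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63, 1026--1043.
\bibitem[Rust(1997)]{Rust} Rust, J. (1997). Using randomization to break the curse of dimensionality. \emph{Econometrica} 65, 487--516.
\bibitem[\c Sen et al.(2026)]{SHK} \c Sen, B., Y. Hu and D. Kuhn (2026). Multistage conditional compositional optimization. arXiv:2604.14075.
\bibitem[Syed and Wang(2023)]{SW} Syed, Y. and G. Wang (2023). Optimal randomized multilevel Monte Carlo for repeatedly nested expectations. \emph{ICML}.
\bibitem[Tryphonides(2018)]{T} Tryphonides, A. (2018). Tilting approximate models. arXiv:1805.10869.
\bibitem[Woodford(1986)]{Woodford} Woodford, M. (1986). Stationary sunspot equilibria: the case of small fluctuations around a deterministic steady state. Manuscript, University of Chicago.
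\bibitem[Zhang and Jaillet(2025)]{ZJ} Zhang, J. and P. Jaillet (2025). Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. arXiv:2506.15392.
\end{thebibliography}

\section{Appendix A}

\subsection{Conventions}
Every call to a sampler uses fresh randomness, and cost bounds are uniform in the history. The expected cost of a random number of calls is therefore at most the cost bound times their expected number. Sums and products of fields are sampled by sums and products of independent outputs. Any bounded randomized algorithm is a sampler of its own mean. By Hoeffding's inequality, the average $\bar Y$ of $n$ independent vectors in $\R^k$ with mean $\mu$ and norm at most $b$ satisfies
\begin{equation}\label{eq:hoef}
\E|\bar Y-\mu|^2\le Cb^2\log(3k)/n .
\end{equation}
For matrices with $O(d^2)$ entries, $\poly(d,b,1/\tau)$ copies give an expected error of at most $\tau$.

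A linear operator $T$ on vector fields is \emph{sampled} by an algorithm that maps $v$ to a random $d\times d$ matrix $W$ and a random history $v'$ such that $(T\Delta)(v)=\E[W\Delta(v')]$ for all $\Delta$. Its \emph{bound} is an almost sure bound on $|W|$, and its \emph{mass} is $\sup_{v,i}\E\sum_j|W_{ij}|$. The mass is at least $\|T\|$. A product of operators is sampled by running the algorithms in turn and multiplying the matrices. A sum is sampled by choosing a term with probability proportional to its bound and dividing by that probability. Bounds and masses are submultiplicative under the first operation and additive under the second.

Call $T$ \emph{elementary} if $(T\Delta)(v)=\E[\Pi(v,v')\Delta(v')]$, where $v'$ is either the ancestor of $v$ at a fixed lag or the extension of $v$ by a fixed number of fresh shocks. Taking $\Delta$ to be a vector of signs shows that
\begin{equation}\label{eq:elem}
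\|T\|=\sup_{v,i}\E\sum_j|\Pi_{ij}(v,v')| .
\end{equation}
Suppose $\Pi(v,v')$ has an unbiased estimator bounded by $b$. Drawing $v'$ and then averaging $\poly(d,b,1/\tau)$ copies at this $v'$ samples $T$ with mass at most $\|T\|+\tau$.

\subsection{Saddle-path structure}
Write $A(v)=\E J^\star_-(v\eps)$ and $B(v)=\E J^\star_0(v\eps)$, so that
\[
(L\Delta)(v)=A(v)\Delta(v^-)+B(v)\Delta(v)+\E[J^\star_+(v\eps)\Delta(v\eps)].
\]

\begin{Lemma}\label{lem:saddle}
Under \textbf{SM} and \textbf{DET} there is a field $K$ of invertible matrices, with $\|K\|\le\Lambda$ and $\|K^{-1}\|\le2\Lambda^3$, that has the following property. Put $P=-KA$, $F(w)=-K(w^-)J^\star_+(w)$,
\[
(U\Delta)(v)=P(v)\Delta(v^-),\qquad (V\Delta)(v)=\E[F(v\eps)\Delta(v\eps)].
\]
Then $KL=(I-V)(I-U)$ and $\|U^n\|+\|V^n\|\le C\rho^n$, where $\rho<1$ depends only on $\Lambda$. In particular $L$ is invertible on all fields and $\|L^{-1}\|\le C$.
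\end{Lemma}
\begin{proof}
Let $L_t^{-1}$ be the solution operator from date $t$ in \textbf{DET}, and let $1_t$ be the indicator of date $t$. For $v$ of date $t$ and $a\in\R^d$, define $K(v)a=L_t^{-1}(a1_t)(v)$. Then $\|K\|\le\Lambda$. By uniqueness, $L_t^{-1}$ commutes with multiplication by bounded scalar functions of the date-$t$ ancestor. Hence $L_t^{-1}(r1_t)(v)=K(v)r(v)$ for every field $r$. Moving the lagged term to the right side gives
\begin{equation}\label{eq:star}
L\Delta=0\text{ from date $t$ on}\quad\Longrightarrow\quad \Delta(v)=P(v)\Delta(v^-)\text{ from date $t$ on.}
\end{equation}
Apply \eqref{eq:star} to $L_t^{-1}(a1_t)$ from date $t+1$. Its date-$t$ equation becomes $H(v)K(v)a=a$, where
\[
H(v)=B(v)+\E[J_+^\star(v\eps)P(v\eps)].
\]
So $K=H^{-1}$ and $\|H\|\le2\Lambda^3$. Substituting for $B$ gives $KL=I-U-V+VU$.

If $\chi$ is a bounded function of the date with increments at most one, then
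\begin{equation}\label{eq:comm}
|L(\chi\Delta)-\chi L\Delta|\le2\Lambda\|\Delta\| .
\end{equation}
Fix $|a|\le1$. Let $\Delta=a$ before date $t$ and $\Delta=L_t^{-1}(-Aa1_t)$ from $t$ on. Then $\|\Delta\|\le\Lambda^2$, and by \eqref{eq:star}, $\Delta=U^na$ at date $t+n-1$. Take $\chi(s)=\min\{(s-t+1)_+,n\}$. Since $\chi\Delta$ vanishes before $t$, \textbf{DET} and \eqref{eq:comm} give $n|U^na|\le2\Lambda^4$ at that date. As $t$ and $a$ are arbitrary, $\|U^n\|\le2\Lambda^4/n$.

Next let $e$ be supported on date $t+n$ with $\|e\|\le1$, and put $\Delta=L_t^{-1}(He)$. Then $\|\Delta\|\le2\Lambda^4$. The field $g=(I-U)\Delta$ satisfies $(I-V)g=e$ from date $t$ on, and it vanishes after $t+n$ by \eqref{eq:star}. Hence $\Delta=g=V^ne$ at date $t$. Take $\chi(s)=\min\{(t+n-s)_+,n\}$, so that $\chi He=0$. Now \textbf{DET} and \eqref{eq:comm} give $n|V^ne|\le4\Lambda^6$ at date $t$. Thus $\|V^n\|\le4\Lambda^6/n$. Submultiplicativity turns both bounds into geometric decay.
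\end{proof}

\subsection{Two exact sampling steps}
\begin{Lemma}[Smooth functions of a mean]\label{lem:factory}
Let $f:\R^k\to\R$ be $C^3$ with $|D^3f[x,x,x]|\le\Lambda_0|x|_2^3$. Let $Y$ have mean $\mu$ and $|Y|_2\le b$. There is an unbiased estimator of $f(\mu)$ bounded by
\[
3\sup_{|x|_2\le b}|f(x)|+C_1\Lambda_0b^3 .
\]
In expectation it uses at most $C_1$ copies of $Y$ and $C_1k^2$ other operations, including evaluations of $f$ and its first two derivatives. The constant $C_1$ is absolute.
\end{Lemma}
\begin{proof}
Let $\beta_n=\E f(\bar Y_n)$, where $\bar Y_n$ is the average of $n$ copies. Then $2\beta_{2n}-\beta_n\to f(\mu)$, so
\begin{equation}\label{eq:rich}
f(\mu)=2\beta_2-\beta_1+\sum_{n=1,2,4,\dots}(2\beta_{4n}-3\beta_{2n}+\beta_n).
\end{equation}
The initial term is estimated from two copies. For the term indexed by $n$, draw $n$ groups of four copies, with overall mean $M$. For $a\in\{1,2\}$, let $\xi_{i,a}$ be the mean of a uniformly chosen $a$-subset of group $i$, minus the mean of that group. Put $S_a=\sum_i\xi_{i,a}$. Then $M+S_a/n$ has the law of $\bar Y_{an}$.

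Given the copies, the $\xi_{i,a}$ are independent over $i$, centered, and at most $2b$ in Euclidean norm. The covariance of $\xi_{i,2}$ is one third of that of $\xi_{i,1}$, by the formula for sampling without replacement. Expand $f$ to second order at $M$. The terms of orders zero, one and two cancel in conditional expectation, leaving
\[
2\beta_{4n}-3\beta_{2n}+\beta_n=\E[\varrho(S_1)-3\varrho(S_2)],
\]
where $\varrho(S)$ is the Taylor remainder of $f(M+S/n)$. It satisfies $|\varrho(S)|\le\Lambda_0|S|_2^3/(6n^3)$.

To bound the estimator almost surely, tilt the choice of subsets. Let $\phi(x)=h(x)^2$ with $h(x)=72nb^2+|x|_2^2$. For centered $\xi$ with $|\xi|_2\le2b$,
\[
\E\phi(x+\xi)\le h(x)^2+40b^2h(x)+32b^4\le(1+1/n)\phi(x).
\]
Choose the subsets one group at a time, with probabilities proportional to $\phi$ at the resulting partial sum. The likelihood ratio of the uniform law to this law telescopes, and is at most $(1+1/n)^n\phi(0)/\phi(S_a)$. Since $|S|_2^3\phi(0)/\phi(S)\le(72nb^2)^{3/2}$, the product of this ratio and $\varrho(S_a)$ is bounded by an absolute multiple of $\Lambda_0b^3n^{-3/2}$. It is unbiased for $\E\varrho(S_a)$.

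Finally, select one term of the series in \eqref{eq:rich} with probability proportional to $n^{-3/2}$, and divide its estimate by that probability. The result is bounded as claimed. The term costs $4n$ copies and $O(nk+k^2)$ operations, and $\sum n\cdot n^{-3/2}<\infty$ over powers of two.
\end{proof}

\begin{Lemma}[Operators of small mass]\label{lem:linear}
There is an absolute constant $C_0\ge1$ with the following property. Let $T$ be sampled with mass at most $\mu$, bound $b_T$ and cost $c_T$. If each coordinate of $\Delta$ has a $(b,c_\Delta)$-sampler, then each coordinate of $T\Delta$ has a sampler with bound $C_0\mu b$ and cost
\[
c_\Delta+C(1+b_T/\mu)(c_T+d).
\]
\end{Lemma}
\begin{proof}
Fix a coordinate $i$ and put $\lambda=b_T/\mu$. Define a \emph{race} in rounds. In each round, stop with failure with probability $1/(1+\lambda)$. Otherwise draw $(W,v')$ and select each column $j$ with probability $|W_{ij}|/b_T$. Stop with success if a column is selected, and start a new round if not.

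The expected number of rounds is at most $1+\lambda$. A draw leads to a selection with probability $\pi\le1/\lambda$. So the race succeeds with probability $s=\lambda\pi/(1+\lambda\pi)\le\frac12$, and summing over rounds gives
\[
\E\big[1\{\text{success}\}\operatorname{sign}(W_{ij})\Delta_j(v')\big]=\frac{\lambda\,(T\Delta)_i(v)}{(1+\lambda\pi)\,b_T}=\frac{1-s}{\mu}(T\Delta)_i(v).
\]
Fix a smooth, compactly supported function equal to $1/(1-s)$ on $[0,\frac12]$. Apply Lemma \ref{lem:factory} to it, with the success indicators of further independent races as input. This gives an unbiased estimate $\hat f$ of $1/(1-s)$, bounded by an absolute constant $C_0$. If the first race succeeds, return $\mu\hat f\operatorname{sign}(W_{ij})$ times one sample of $\Delta_j(v')$. Otherwise return zero.
\end{proof}

From now on $\eta=1/(2C_0)$, and Assumptions I and II are in force.

\subsection{Learning an approximate inverse}
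\begin{Lemma}\label{lem:learn}
For every $\tau>0$ there is $\delta>0$, depending only on $(\tau,\Lambda)$, such that there are fields $\hat K,\hat P,\hat F$ within $\tau$ of $K,P,F$ that have $(\Lambda^2,\poly(d)c)$-samplers. The constants in $\poly$ may depend on $\tau$.
\end{Lemma}
\begin{proof}
The depth $n$ and the tolerance $\gamma$ are chosen at the end. Let $Z$ consist of averaged outputs of the approximate sampler at $w^{--},w^-,w$, with $\E|Z-[y^\star](w)|\le2\delta$. The field $\hat J(w)=\E\,Dm(Z,w)$ has a $(\Lambda,\poly(d)c)$-sampler and is within $2\Lambda\delta$ of $J^\star$. Take $\delta=\gamma/(4\Lambda)$.

Grow a tree of depth $n$ from $v$, giving each non-leaf node $k$ children with independent shocks. Write $\avg$ for the average over the children $u'$ of a node $u$. At every node, average $\poly(d)$ outputs of the sampler for $\hat J$, with fresh shocks where needed, to obtain estimates $\tilde A,\tilde B,\tilde J_+$ of $A,B,J_+^\star$. Take $k$ to be a sufficiently large multiple of $d^3$. By Hoeffding's inequality and a union bound over nodes and entries, the following hold together with probability at least $1-\gamma$:
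\begin{enumerate}[label=(\alph*)]
\item All the estimates are within $\gamma$ of their targets.
\item $|\avg J_+^\star(u')P(u')-\E J_+^\star(u\eps)P(u\eps)|\le\gamma$ at every non-leaf node $u$.
\item For each $i$, the average over root-to-leaf paths $(v,u_1,\dots,u_n)$ of $\sum_j|(F(u_1)\cdots F(u_n))_{ij}|$ is at most $\|V^n\|+\gamma$.
\end{enumerate}
For (c), the subtrees of the root's children contribute $k$ independent terms. Each is bounded by $\Lambda^{2n}$ and has mean at most $\|V^n\|$, by \eqref{eq:elem}.

Attach to each node a $d\times d$ matrix $X(u)$ with $|X(u)|\le\Lambda$, and set $X(v^-)=0$. Minimize, to within $\Lambda\gamma$, the largest norm over non-leaf nodes of the residual
\[
\tilde A(u)X(u^-)+\tilde B(u)X(u)+\avg\tilde J_+(u')X(u')-1\{u=v\}I .
\]
This is a convex problem on a product of $\ell^1$ balls. Its dimension, diameter and Lipschitz constant are $\poly(d)$, so the projected subgradient method solves it at cost $\poly(d)$. Return $X(v)$, and let $\hat K(v)$ be its mean.

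Suppose (a)--(c) hold, and let $t$ be the date of $v$. The choice $X^\star(v)=K(v)$, $X^\star(u)=P(u)X^\star(u^-)$ is feasible, because $X^\star(u)a=L_t^{-1}(a1_t)(u)$. By (a) and (b), its residuals are at most $4\Lambda\gamma$. Hence the computed $X$ has residuals at most $5\Lambda\gamma$, and at most $8\Lambda\gamma$ when the true coefficients are used.

Put $e(v)=X(v)-K(v)$, and $e(u)=X(u)-P(u)X(u^-)$ for $u\ne v$. Multiply the true residual by $K(u)$ and substitute $X(u')=e(u')+P(u')X(u)$. The formula for $H$ and (b) give
\[
|e(u)-\avg F(u')e(u')|\le9\Lambda^2\gamma .
\]
Iterate this down to the leaves, where $|e|\le2\Lambda^3$, and apply (c). Adding the contribution of the exceptional event,
\[
\|\hat K-K\|\le2\Lambda^3(\|V^n\|+\gamma)+9n\Lambda^{2n}\gamma+2\Lambda\gamma .
\]
By Lemma \ref{lem:saddle} this is arbitrarily small if first $n$ is large and then $\gamma$ is small. Finally, put $\hat P(v)=-\hat K(v)\E\hat J_-(v\eps)$ and $\hat F(w)=-\hat K(w^-)\hat J_+(w)$.
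\end{proof}

\begin{Lemma}\label{lem:G}
If $\delta$ is small enough, there are $\delta'>0$, depending only on $\Lambda$, and an operator $G$ such that:
\begin{enumerate}
\item $G$ is sampled with bound $C$ and cost $\poly(d)c$.
\item If $\|J-J^\star\|\le\delta'$, then $\|I-GL_J\|\le\eta$.
\item If in addition $J$ has a $(b,c')$-sampler, then $I-GL_J$ is sampled with mass at most $\eta$, bound $\poly(d,b)$ and cost $\poly(d,b)(c+c')$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Build $\hat U,\hat V$ from $\hat P,\hat F$. For an integer $R$, put
\[
S_U=\sum_{i<R}\hat U^i,\qquad S_V=\sum_{i<R}\hat V^i,\qquad G=S_US_V\hat K .
\]
This gives (1), since $R$ and $\tau$ will depend only on $\Lambda$. With $\mathcal R=(I-\hat V)(I-\hat U)-\hat KL_J$, the geometric sums give
\begin{equation}\label{eq:decomp}
I-GL_J=\hat U^R+S_U\hat V^R(I-\hat U)+S_US_V\mathcal R .
\end{equation}
The operator $\mathcal R$ is a sum of three elementary operators, with coefficients
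\begin{gather*}
-\hat P(v)-\hat K(v)\E J_-(v\eps),\qquad I+\E[\hat F(v\eps)\hat P(v\eps)]-\hat K(v)\E J_0(v\eps),\\
-\hat F(v\eps)-\hat K(v)J_+(v\eps).
\end{gather*}
These vanish at $(K,P,F,J^\star)$, so they are at most $C(\tau+\delta')$.

The powers $\hat U^i$ and $\hat V^i$ are elementary too. Given $R$, choose $\tau$ so small that for $i\le R$ their norms, increased by $\tau$, are at most $C\rho^i$ with $C$ independent of $R$. Lemma \ref{lem:saddle} makes this possible. Sample each elementary operator with mass at most its norm plus $\tau$, as explained after \eqref{eq:elem}. Then \eqref{eq:decomp} is sampled with mass at most $C(\rho^R+\tau+\delta')$, again with $C$ independent of $R$. The same estimate holds for its norm, whether or not $J$ has a sampler. Choose $R$, and then $\tau$ and $\delta'$, to make this at most $\eta$.
\end{proof}

\subsection{Polynomial accuracy at polynomial cost}
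\begin{Lemma}\label{lem:newton}
If $\delta$ is small enough, then for every $\zeta\in(0,1)$ there is a field within $\zeta$ of $y^\star$ that has a $(\Lambda,\poly(d,1/\zeta)c)$-sampler.
\end{Lemma}
\begin{proof}
Suppose $y$ is within $e\le\delta$ of $y^\star$ and has a $(b,c_y)$-sampler. By enlarging $c_y$ once, by a factor $\poly(d)$, we may assume that it exceeds the cost of sampling $G$, evaluating $Dm$ and multiplying matrices. At each of $w^{--},w^-,w$, average $n=\lceil Cb^2e^{-2}\log(3d)\rceil$ outputs and clip each coordinate to $[-\Lambda,\Lambda]$. By \eqref{eq:hoef}, the resulting vector $Z$ satisfies $\E|Z-[y^\star](w)|^2\le4e^2$. Define
\[
J(w)=\E\,Dm(Z,w),\qquad r(v)=\E\big[Dm(Z,v\eps)Z-m(Z,v\eps)\big],
\]
where in $r$ the vector $Z$ is drawn at $w=v\eps$. Both fields have $(C,Cnc_y)$-samplers. Also $\|J-J^\star\|\le2\Lambda e\le\delta'$ for small $\delta$. Expanding $m([y^\star](v\eps),v\eps)$ around $Z$ and using $\M(y^\star)=0$ gives $\|L_Jy^\star-r\|\le2\Lambda e^2$.

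Let $T=I-GL_J$, $\ell=\lceil2\log_2(1/e)\rceil$ and $y'=\sum_{i<\ell}T^iGr$. Then
\[
y^\star-y'=T^\ell y^\star+\sum_{i<\ell}T^iG(L_Jy^\star-r).
\]
Since $\|T\|\le\frac12$, this is at most $Ce^2\le e^{3/2}$ for small $\delta$. Here we sample $T$ directly as $I-GL_J$, with no averaging, so that its bound is a constant $C$ independent of $d$. Hence $y'$ has a sampler with bound $C^{\ell+2}\le e^{-C}$ and cost $C\ell nc_y$.

Iterate from $\hat y$. The errors are at most $e_k=\delta^{(3/2)^k}$, the bounds are at most $e_k^{-C}$, and step $k$ multiplies the cost by at most $e_k^{-C}\log(3d)$. Stop at the first $k$ with $e_k\le\zeta/2$. Then $k\le C+C\log\log(3/\zeta)$ and $\prod_{j\le k}e_j^{-C}\le e_k^{-3C}=\poly(1/\zeta)$. Moreover $(\log3d)^k\le Cd/\zeta$, because
\[
k\log\log(3d)\le C\big[1+(\log\log(3/\zeta))^2+(\log\log3d)^2\big].
\]
One last round of averaging and clipping gives an output bounded by $\Lambda$ whose mean is within $\zeta$ of $y^\star$.
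\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta$ so that Lemmas \ref{lem:G} and \ref{lem:newton} hold. Let $\zeta\le\min\{\delta'/\Lambda,1/(6C_0)\}$, to be chosen below. Let $y_0$ be given by Lemma \ref{lem:newton}, with a $(\Lambda,c_y)$-sampler, where $c\le c_y\le\poly(d,1/\zeta)c$. Put $y_{k+1}=y_k-G\M(y_k)$ and $D_k=y_{k+1}-y_k$.

If $y$ and $y'$ are within $\zeta$ of $y^\star$, then $\M(y')-\M(y)=L_J(y'-y)$. Here $J$ is the average of $Dm$ over the segment joining them, and $\|J-J^\star\|\le\Lambda\zeta\le\delta'$. By Lemma \ref{lem:G}(2), $\|y_k-y^\star\|\le\eta^k\zeta$. Thus \eqref{eq:series} holds, $\|D_0\|\le2\zeta$, and for $k\ge1$,
\[
D_k=(I-GL_{J_k})D_{k-1},\qquad J_k(w)=\int_0^1Dm\big([y_{k-1}+sD_{k-1}](w),w\big)\,ds .
\]
Put $b_k=3C_0\zeta2^{-k}$, so that $\sum_kb_k\le1$. We construct $(b_k,c_k)$-samplers for the coordinates of $D_k$ by induction.

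\emph{The first term.} Lemma \ref{lem:factory}, applied to each coordinate of $m$, gives a $(\poly(d),\poly(d)c_y)$-sampler for $\M(y_0)$, and hence for $D_0$. An average $\bar D$ of $\poly(d,1/\zeta)$ outputs has $\E|\bar D|\le3\zeta$. The diagonal matrix with entries $\bar D$ therefore samples an operator of mass at most $3\zeta$, and this operator maps the constant field of ones to $D_0$. Lemma \ref{lem:linear} gives the bound $b_0$, with $c_0\le\poly(d,1/\zeta)c_y$.

\emph{The inductive step.} To sample a coordinate of $y_{k-1}+sD_{k-1}$, draw that coordinate of $y_0$. Then select at most one index $j<k$, each with probability $b_j$. Add a sample of that coordinate of $D_j/b_j$, multiplied by $s$ if $j=k-1$. The output is unbiased and bounded by $\Lambda+1$. Its expected cost is at most $Cc_y+\sum_{j<k}b_jc_j$.

Draw $s$ uniformly and apply Lemma \ref{lem:factory} to each entry of $Dm(\cdot,w)$. The input is the vector of the $3d$ coordinate samples, whose Euclidean norm is at most $\sqrt{3d}(\Lambda+1)$. This gives a sampler for $J_k$ with bound $\poly(d)$ and cost $\poly(d)(c_y+\sum_{j<k}b_jc_j)$. By Lemma \ref{lem:G}(3), $I-GL_{J_k}$ is sampled with mass at most $\eta$, and with bound and cost of the same form. Lemma \ref{lem:linear} now gives samplers for the coordinates of $D_k$ with bound $C_0\eta b_{k-1}=b_k$ and cost
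\begin{equation}\label{eq:rec}
c_k\le c_{k-1}+Q\Big(c_y+\sum_{j<k}b_jc_j\Big).
\end{equation}
Here $Q=\poly(d)\ge1$ depends on neither $k$ nor $\zeta$.

\emph{The cost.} Choose $\zeta=\min\{\delta'/\Lambda,1/(24C_0Q)\}$. Then $1/\zeta=\poly(d)$ and $b_0\le1/(8Q)$. Put $\bar c=\max\{c_0,2Qc_y\}$, which is $\poly(d)c$. If $c_j\le(j+1)\bar c$ for all $j<k$, then
\[
\sum_{j<k}b_jc_j\le b_0\bar c\sum_{j\ge0}(j+1)2^{-j}\le\frac{\bar c}{2Q},
\]
and \eqref{eq:rec} gives $c_k\le(k+1)\bar c$. So this bound holds for every $k$.

To sample a coordinate of $y^\star$, draw that coordinate of $y_0$, select at most one $j\ge0$, each with probability $b_j$, and add a sample of that coordinate of $D_j/b_j$. By \eqref{eq:series} the output is unbiased. It is bounded by $\Lambda+1$, and its expected cost is at most $Cc_y+\bar c$. Repeat for the $d$ coordinates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
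Let $\hat L$ be the linearization at $\hat y$. Lemma \ref{lem:saddle} uses only determinacy and the bounds on the coefficients, so $\|\hat L^{-1}\|\le C$. For small $\delta''$, the map $y\mapsto y-\hat L^{-1}\M(y)$ is a $\frac12$-contraction of the ball of radius $2C\|\M(\hat y)\|$ around $\hat y$ into itself. Its fixed point is an equilibrium. The linearization there is within $C\delta''$ of $\hat L$, so a Neumann series shows that it is $2\Lambda$-determinate. Apply Theorem \ref{thm:main} with $2\Lambda$ in place of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Expand $\M_{s'}(y^\star_{s'})=0$ around $y_s^\star$ and apply the inverse in Lemma \ref{lem:saddle}. This gives
\[
\|y^\star_{s'}-y^\star_s\|\le C|s-s'|+C\|y^\star_{s'}-y^\star_s\|^2 .
\]
By continuity the path is locally $2C$-Lipschitz, and hence globally so. Divide $[0,1]$ into $\lceil2C/\delta\rceil$ equal steps. Apply Theorem \ref{thm:main} at each step, with the previous equilibrium as $\hat y$. This is allowed because $\Lambda+1\le2\Lambda$. Each step multiplies the cost by $\poly(d)$, and the number of steps depends only on $\Lambda$.
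\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:need}]
Let the shocks be uniform on $[0,1)$, divided into $n$ equal intervals. For one such interval $\mathcal I$ and $a\in\{0,1\}$, let $m=y_t-ah$ if $\eps_t\in\mathcal I$, and $m=y_t-g(y_{t-1})$ otherwise. Consider two cases.

In the first, $h=1$ and $g$ is a fixed smooth function with bounded derivatives, equal to $0$ near $0$ and to $1$ near $1$. Then $L=I$ and Assumptions I hold. In the second, $h=\min\{\delta,1\}$ and $g(y)=y$. Then \textbf{SM}, \textbf{BD} and \textbf{AP} hold, with $\hat y=0$. In both cases $y^\star\equiv ah$, and this is the only equilibrium up to null sets.

Suppose an algorithm has error at most $h/3$ with probability $2/3$, and makes at most $q$ evaluations in expectation, for all $(\mathcal I,a)$. Run it on the model with $\mathcal I$ empty. If $q<n/72$, some interval $\mathcal I$ is queried within the first $12q$ evaluations with probability less than $1/6$. Use the same random numbers for the runs on $(\mathcal I,0)$ and $(\mathcal I,1)$. All three runs coincide until $\mathcal I$ is queried, and the run on $(\mathcal I,0)$ exceeds $12q$ evaluations with probability at most $1/12$. So the two answers agree with probability above $3/4$. But both are correct, and hence different, with probability at least $1/3$. Thus $q\ge n/72$, and $n$ is arbitrary.
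\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lik}]
\emph{Exact Gaussian draws.} Suppose a scalar $a$ has a sampler $Y$ with $|Y|\le1$. Propose $x\sim\mathcal N(0,2)$ and put $\lambda=(|x|/2+1)^2$. Then $g(x,Y)=x^2/4-xY+1$ lies in $[0,\lambda]$. Draw a Poisson$(\lambda)$ number of outputs $Y_j$, toss independent coins with success probabilities $g(x,Y_j)/\lambda$, and accept $x$ if none succeeds. The acceptance probability given $x$ is $e^{-g(x,a)}$. An accepted $x$ thus has density proportional to $e^{-x^2/2+ax}$, which is $\mathcal N(a,1)$. By Jensen's inequality the overall acceptance probability is at least $e^{-\E\lambda}$, so the expected number of outputs used is an absolute constant.

Now let $\mu$ have a sampler bounded by $b$, and let $k=\lceil b^2/\kappa\rceil$. Take $k$ such draws with $a=\mu/\sqrt{k\kappa}$, and multiply their sum by $\sqrt{\kappa/k}$. The result is $\mathcal N(\mu,\kappa)$. Apply this to each coordinate of $\Sigma^{-1/2}\Gamma y^\star(v)$. For every $\kappa\in(0,1]$ we can then draw
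\[
\tilde X(v)\sim\mathcal N(\Gamma y^\star(v),\kappa\Sigma)
\]
at expected cost $\kappa^{-1}\poly(d,n_x,b)c$. With $\kappa=1$, independent draws along one simulated history give part (1). Shocks before date one are generated when first read and then stored, so there is no burn-in.

\emph{The filter.} Let $\varphi_\Sigma$ be the $\mathcal N(0,\Sigma)$ density and $g_t(v)=\varphi_\Sigma(x_t-\Gamma y^\star(v))$. Then $p(x)=\E\prod_tg_t(v_t)$. Run the bootstrap filter on histories, replacing the weight $g_t(v)$ by
\[
\tilde g_t(v)=\varphi_{(1-\kappa)\Sigma}\big(x_t-\tilde X(v)\big)>0,
\]
drawn independently across particles. Let $\hat p$ be the product over $t$ of the average weights. Gaussian integration gives $\E\tilde g_t(v)=g_t(v)$ and, for $\kappa\le\frac12$,
\[
\frac{\E\tilde g_t(v)^2}{g_t(v)^2}=(1-\kappa^2)^{-n_x/2}\exp\Big(\frac{\kappa\,|\Sigma^{-1/2}(x_t-\Gamma y^\star(v))|_2^2}{1+\kappa}\Big)\le e^{\kappa(n_x+u_t^2)} .
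\]
Let $\pi_t$ be the weighted empirical measure of the particles at date $t$, scaled so that its total mass is the product of the average weights up to $t$. Let $\pi_0$ be the law of the date-zero history. Given the past, for $f\ge0$,
\[
\E[\pi_t(f)\mid\text{past}]=\int\E[g_t(v\eps)f(v\eps)]\,\pi_{t-1}(dv).
\]
Iterating gives $\E\hat p=p(x)$. For $f\ge0$ on pairs of histories, separating equal from distinct particle indices gives
\[
\E[(\pi_t\otimes\pi_t)(f)\mid\text{past}]\le e^{\kappa(n_x+u_t^2)}(\pi_{t-1}\otimes\pi_{t-1})(\mathcal K_tf),
\]
where
\[
\mathcal K_tf(v,v')=\big(1-\tfrac1n\big)\E\big[g_t(v\eps)g_t(v'\eps')f(v\eps,v'\eps')\big]+\tfrac1n\E\big[g_t(v\eps)^2f(v\eps,v\eps)\big].
\]
The infeasible filter satisfies the same relation with equality and without the exponential factor. The operators $\mathcal K_t$ are positive, so iterating from $f=1$ proves the second moment bound.
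\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lrr}]
Smooth truncation gives \textbf{SM}, and \textbf{BD} is assumed. The linearized system is block triangular. The exogenous block is a triangular system of stable autoregressions, so it has a unique bounded solution from any date. Given this block, the linearizations of \eqref{eq:l1} and \eqref{eq:l2} are
\[
\tilde\omega_t-(1-e^{-\omega_t})\tilde q_t=r_{1,t},\qquad \theta\big(\tilde\E_t\tilde\omega_{t+1}-\tilde q_t\big)=r_{2,t}.
\]
Here $\tilde\omega,\tilde q$ are deviations, and $\tilde\E_t$ is the expectation with density given by the integrand in \eqref{eq:l2}. Eliminating $\tilde q$ leaves a contraction with modulus $1-e^{-\|\omega\|}<1$. The linearization of \eqref{eq:l3} has coefficient one on the current risk-free rate and determines it. This proves \textbf{DET}.

For \textbf{AP}, solve \eqref{eq:l2} for $q$ and substitute in \eqref{eq:l1}, to obtain $\omega=\Psi(\omega)$. The map $\Psi$ is increasing and nonnegative. Its derivative at $\omega'$ is $1-e^{-\Psi(\omega')}$ times a conditional expectation operator. It is thus a contraction on the fields between $0$ and $\omega$, and its iterates from $0$ converge uniformly.

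Take finitely many iterates, compute $q$ and $r^f$ from them, and start the exogenous recursions at a finite lag. Replace the finitely many nested expectations by sample averages, and clip the result. All functions involved are Lipschitz on the relevant bounded sets. So the expected error is at most $\delta$, uniformly in the history, once the number of iterates, the lag and the sample sizes are large enough. The mean of this algorithm is the required $\hat y$.
\end{proof}

\end{document}
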